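\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

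\title{An elementary proof of the nuclearity criterion\\ for embeddings of smoothness Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haroske and Skrzypczak determined when an embedding between smoothness Morrey spaces on a bounded Lipschitz domain is nuclear. We give a short proof of their theorem for the whole range of parameters. After the usual passage to wavelet coefficients it needs three facts about dyadic step functions. They come from H\"older's inequality, an average over signs, and the pigeonhole principle. Neither Tong's theorem nor the nuclearity criterion for classical Besov spaces is used. One argument covers the Besov-Morrey, Triebel-Lizorkin-Morrey, Besov-type and Triebel-Lizorkin-type scales, including the limiting case with fine indices $q_1=1$, $q_2=\infty$.
\end{abstract}

\noindent{\em Keywords:} nuclear embeddings, smoothness Morrey spaces, Morrey sequence spaces, trace\\[1ex]
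\noindent{\bfseries MSC} (2010): 46E35, 47B10

\section{Introduction}

Let $\Omega\subset\Rd$ be a bounded Lipschitz domain, and let $\cA^s_{u,p,q}(\Omega)$ stand for a Besov-Morrey space ($\cA=\cN$) or a Triebel-Lizorkin-Morrey space ($\cA=\cE$). These scales go back to Kozono and Yamazaki \cite{KY} and to Tang and Xu \cite{TX}. For $u=p$ they reduce to $B^s_{p,q}(\Omega)$ and $F^s_{p,q}(\Omega)$. We are concerned with the question when
\begin{equation}\label{emb}
\id_{\cA}:\ \cA^{s_1}_{u_1,p_1,q_1}(\Omega)\hookrightarrow \cA^{s_2}_{u_2,p_2,q_2}(\Omega)
\end{equation}
is nuclear in the sense of Grothendieck \cite{Gr}. Throughout, $s_i\in\R$, $1\le q_i\le\infty$, and either $1\le p_i\le u_i<\infty$ or $p_i=u_i=\infty$, $i=1,2$.

In the classical case $u_i=p_i$ the answer is $s_1-s_2>d-d(\frac1{p_2}-\frac1{p_1})_+$. Away from equality this is essentially due to Pietsch \cite{Pi71}. The limiting case was settled by Triebel \cite{Tr17}, after partial results in \cite{EGL}; see \cite{HS-w} for the endpoint parameters. Cobos, Dom\'inguez and K\"uhn \cite{CDK} approached such problems through sequence spaces and Tong's theorem on diagonal operators \cite{To}, and this method was developed further in \cite{HLS}.

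The Morrey case is the subject of the paper \cite{HS} by Haroske and Skrzypczak. Put
\begin{equation}\label{beta}
\theta=\min\Big\{1,\frac{p_2}{p_1},\frac{u_2}{u_1}\Big\}\qquad\text{and}\qquad \beta=\frac{1-\theta}{u_2},
\end{equation}
where $\infty/\infty=1$. Their main result \cite[Theorem~5.1]{HS} says that \eqref{emb} is nuclear if, and only if,
\begin{equation}\label{crit}
\frac{s_1-s_2}{d}>1-\beta .
\end{equation}
They write the condition in terms of the exponent $\mathbf t(r_1,r_2)$ defined by $1/\mathbf t(r_1,r_2)=1-(\frac1{r_1}-\frac1{r_2})_+$. The two forms agree, because
\[
\frac1{u_1}-\frac1{u_2}+\frac1{\mathbf t(u_1,\max\{1,\frac{p_1}{p_2}\}u_2)}
=1-\frac1{u_2}+\min\Big\{\frac1{u_1},\frac1{u_2},\frac{p_2}{p_1u_2}\Big\}=1-\beta .
\]

The proof in \cite{HS} is the only one we know. It first computes finite-dimensional nuclear norms case by case, using Tong's theorem and embedding constants from \cite{HS-seq}. It then excludes equality in \eqref{crit} by a tail estimate in the dual of a vector-valued sequence space. Spaces of type $B^{s,\tau}_{p,q}$ and $F^{s,\tau}_{p,q}$ are treated afterwards by a further distinction of cases.

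Our purpose is to give a simpler proof. Sufficiency follows from one averaging formula, valid for all parameters (Proposition~\ref{upper}). For necessity, H\"older's inequality (Lemma~\ref{holder}) reduces everything to a statement about a single Morrey norm (Proposition~\ref{pairing}). We prove it by pairing off nearby cubes on which finitely many given functions almost agree, and taking a trace. The limiting and non-limiting cases are handled together, and the fine indices never enter. Hence the result applies at once to all spaces lying between $\cN^s_{u,p,1}(\Omega)$ and $\cN^s_{u,p,\infty}(\Omega)$. It also covers $q_1=1$, where the tail estimate of \cite{HS} is not available; see Remark~\ref{rem-q}. The only substantial results we quote for the main theorem are the wavelet characterisation and the existence of an extension operator.

Several ingredients are borrowed. The decomposition into levels follows \cite{CDK,HS}. The family of signs in Proposition~\ref{upper} is the one used for one of the cases in \cite[Proposition~4.6]{HS}, where it is traced back to Pietsch \cite{Pi80}; we observe that a free choice of its density gives all cases. Lemma~\ref{holder} is the easy half of an estimate in \cite{HS-seq}, and the reversed embedding is used for lower bounds in \cite{HS} as well. Testing a nuclear representation by traces is classical. So is sorting points by the values of finitely many functions, which is familiar from approximation properties of $L_p$, cf.\ \cite{PR}. The pairing argument in Proposition~\ref{pairing} appears to be new.

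Sections~\ref{s2} and~\ref{s3} contain the definitions and the quoted results. The three finite-dimensional facts and the criterion for sequence spaces are proved in Section~\ref{s4}. In Section~\ref{s5} we pass to function spaces; the main result is Theorem~\ref{main}.

\section{Function spaces of Morrey type}\label{s2}

We write $a_+=\max\{a,0\}$, and $\hookrightarrow$ denotes a continuous embedding. The cubes $Q_{j,m}=2^{-j}(m+[0,1)^d)$, $m\in\Z^d$, are the dyadic cubes of \emph{level} $j\in\Z$, and $\chi_{j,m}$ is the characteristic function of $Q_{j,m}$. For a cube $Q$ let
\[
[f]_{p,Q}=\Big(\frac1{|Q|}\int_Q|f(x)|^p\dint x\Big)^{1/p},\qquad 0<p\le\infty,
\]
with the essential supremum if $p=\infty$. These means increase with $p$.

\subsection{Smoothness spaces of Morrey type on $\Rd$}

Let $1\le p\le u<\infty$ or $p=u=\infty$. We use the Morrey norm in its dyadic form,
\[
\|f\|_{u,p}=\sup_{Q\ \mathrm{dyadic}}|Q|^{1/u}\,[f]_{p,Q},
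\]
which is equivalent to the one defined with balls. In particular $\|f\|_{\infty,\infty}=\|f\|_\infty$. Let $(\widehat{\varphi_j})_{j\in\No}$ be a smooth dyadic resolution of unity.

\begin{definition}
Let $s\in\R$ and $1\le q\le\infty$. The spaces $\cN^s_{u,p,q}(\Rd)$ and, for $u<\infty$, $\cE^s_{u,p,q}(\Rd)$ consist of those $f\in\mathcal S'(\Rd)$ for which
\[
\big\|\big(2^{js}\|\varphi_j*f\|_{u,p}\big)_j\,|\,\ell_q\big\|
\qquad\text{and}\qquad
\Big\|\,\big\|\big(2^{js}\varphi_j*f(\cdot)\big)_j\,|\,\ell_q\big\|\,\Big\|_{u,p},
\]
respectively, are finite.
\end{definition}

The monotonicity of $\ell_q$ and the triangle inequality give
\begin{equation}\label{sandwich}
\cN^s_{u,p,1}(\Rd)\hookrightarrow\cA^s_{u,p,q}(\Rd)\hookrightarrow\cN^s_{u,p,\infty}(\Rd).
\end{equation}

\subsection{Wavelet decomposition}

Let $\phi,\psi^1,\dots,\psi^{2^d-1}\in C^L(\Rd)$ be the compactly supported real Daubechies scaling function and wavelets. For $j\in\No$ and $m\in\Z^d$ put $\phi_m=\phi(\cdot-m)$, $\psi^i_{j,m}=\psi^i(2^j\cdot-m)$, and
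\[
\lambda_m(g)=\langle g,\phi_m\rangle,\qquad \lambda^i_{j,m}(g)=2^{jd}\langle g,\psi^i_{j,m}\rangle .
\]
We take $L$ so large that the distributions under consideration have order at most $L$. Then each coefficient depends only on the restriction of $g$ to a neighbourhood of the support of the corresponding wavelet.

The next result is due to Sawano \cite{Sa} and Rosenthal \cite{Ro}. In this form it is contained in \cite[Theorem~3.1]{HMS} for $p<\infty$ and in \cite[Section~3.1]{Tr06} for $p=u=\infty$.

\begin{theorem}\label{wavelets}
Let $L$ be sufficiently large, depending on $s,p,d$. Then $g\mapsto(\lambda_m(g),\lambda^i_{j,m}(g))$ is an isomorphism of $\cN^s_{u,p,q}(\Rd)$ onto the space of all sequences for which
\[
\Big\|\sum_m\lambda_m\chi_{0,m}\Big\|_{u,p}
+\sum_i\Big\|\Big(2^{js}\Big\|\sum_m\lambda^i_{j,m}\chi_{j,m}\Big\|_{u,p}\Big)_{j\in\No}\,\Big|\,\ell_q\Big\|
\]
is finite. Its inverse is given by $g=\sum_m\lambda_m\phi_m+\sum_{i,j,m}\lambda^i_{j,m}\psi^i_{j,m}$, with unconditional convergence in $\mathcal S'(\Rd)$.
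\end{theorem}

\subsection{Spaces on domains}

Spaces on $\Omega$ are the images of the spaces on $\Rd$ under the restriction $\re:g\mapsto g|_\Omega\in\mathcal D'(\Omega)$, and they carry the quotient norm. Embeddings such as \eqref{sandwich} therefore remain true on $\Omega$.

\begin{theorem}\label{extension}
There is a bounded linear operator $\ext:\cN^s_{u,p,\infty}(\Omega)\to\cN^s_{u,p,\infty}(\Rd)$ with $\re\circ\ext=\id$.
\end{theorem}

For $u=p$ this is Rychkov's theorem \cite{Ry}. For $p<u$ it is the extension theorem of \cite[Section~3]{GHS}, since $\cN^s_{u,p,\infty}=B^{s,1/p-1/u}_{p,\infty}$ by \cite[Corollary~3.3]{YSY}.

\section{Nuclear operators}\label{s3}

\begin{definition}
An operator $T:X\to Y$ between Banach spaces is \emph{nuclear} if
\[
Tx=\sum_{k=1}^\infty\mu_k\,a_k(x)\,y_k,\qquad x\in X,
\]
where $\mu_k\ge0$, $\sum_k\mu_k<\infty$, and $a_k$, $y_k$ lie in the closed unit balls of $X'$, $Y$. The infimum of $\sum_k\mu_k$ over all such representations is denoted by $\nu(T)$.
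\end{definition}

We need two immediate consequences of the definition. First, $\nu(RTS)\le\|R\|\,\nu(T)\,\|S\|$ for bounded operators $R$ and $S$. Secondly, $\sum_jT_j$ is nuclear whenever $\sum_j\nu(T_j)<\infty$.

\section{Nuclear embeddings of Morrey sequence spaces}\label{s4}

\subsection{Finite-dimensional Morrey sequence spaces}

It is convenient to regard finite sequences as step functions. For $j\in\No$ we always write $n=2^{jd}$, and we call the $n$ dyadic cubes of level $j$ in $[0,1)^d$ \emph{cells}. Let $X_j$ be the $n$-dimensional space spanned by their characteristic functions, and let $X_j^{u,p}$ be this space with the norm $\|\cdot\|_{u,p}$.

Since $p\le u$, the supremum defining $\|f\|_{u,p}$ for $f\in X_j$ may be restricted to dyadic cubes $Q\subset[0,1)^d$ with $|Q|\ge1/n$. In this subsection $Q$ always denotes such a cube. Looking at the unit cube and at single cells, we get
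\begin{equation}\label{basic}
\|f\|_1\le\|f\|_p\le\|f\|_{u,p}\le\|f\|_\infty\le n^{1/u}\|f\|_{u,p},\qquad f\in X_j .
\end{equation}
Recall that $\theta$ and $\beta$ are given by \eqref{beta}.

\begin{lemma}\label{holder}
For all $f\in X_j$ we have $\|f\|_{u_1,p_1}\le n^{\beta}\|f\|_{u_2,p_2}$.
\end{lemma}

\begin{proof}
If $u_1=\infty$ or $u_2=\infty$, then $\beta=1/u_2$ and \eqref{basic} applies. Otherwise $0<\theta p_1\le p_2$ and $\theta/u_2\le1/u_1$. Thus $|f|\le\|f\|_\infty^{1-\theta}|f|^\theta$ and \eqref{basic} yield
\[
|Q|^{1/u_1}[f]_{p_1,Q}\le\|f\|_\infty^{1-\theta}\big(|Q|^{1/u_2}[f]_{p_2,Q}\big)^\theta\le n^{(1-\theta)/u_2}\|f\|_{u_2,p_2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{upper}
The identity $\id_j:X_j^{u_1,p_1}\to X_j^{u_2,p_2}$ satisfies $\nu(\id_j)\le2^d\,n^{1-\beta}$.
\end{proposition}

\begin{proof}
Let $l\in\{0,\dots,j\}$ and $\delta=2^{(l-j)d}$. Consider all $g\in X_j$ which equal $\pm1$ on exactly one cell in each cube $Q$ of level $l$ and vanish elsewhere. Let $\mathbb E$ denote the average over these $g$. Then $\mathbb E\,g(x)g(x')$ equals $\delta$ if $x,x'$ lie in the same cell, and it is zero otherwise. Consequently
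\begin{equation}\label{average}
f=\frac n\delta\ \mathbb E\Big[\Big(\int fg\Big)\,g\Big],\qquad f\in X_j .
\end{equation}
The support of $g$ has measure $\delta$. By H\"older's inequality and \eqref{basic},
\[
\Big|\int fg\Big|\le\delta\,\min\{\delta^{-1/p_1},n^{1/u_1}\}\,\|f\|_{u_1,p_1}.
\]
If $Q$ has level at most $l$, then $[g]_{p_2,Q}=\delta^{1/p_2}$. Any other $Q$ contains at most one cell with $g\ne0$, so that $|Q|^{1/u_2}[g]_{p_2,Q}\le|Q|^{1/u_2-1/p_2}n^{-1/p_2}\le n^{-1/u_2}$. Hence \eqref{average} gives
\[
\nu(\id_j)\le n\,\min\{\delta^{-1/p_1},n^{1/u_1}\}\,\max\{\delta^{1/p_2},n^{-1/u_2}\}.
\]
If $\theta=1$, take $\delta=1$ to obtain $\nu(\id_j)\le n$. If $\theta<1$, then $u_2<\infty$, and we choose $l$ with $\delta\le n^{-p_2/u_2}<2^d\delta$. Now the minimum is at most $2^dn^{\theta/u_2}$ and the maximum is $n^{-1/u_2}$.
\end{proof}

The operator $n^{-1}\id$ on $X_j^{u,p}$ has nuclear norm $1$ for every $j$. The next result says that these operators have no nuclear representations with common coefficients.

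\begin{proposition}\label{pairing}
Let $\mu_k\ge0$, $k\in\N$, be a summable sequence. Then there are only finitely many $j$ for which one can write
\begin{equation}\label{rep}
n^{-1}f=\sum_{k=1}^\infty\mu_k\,a_k(f)\,y_k,\qquad f\in X_j,
\end{equation}
with $a_k$ and $y_k$ (depending on $j$) in the unit balls of $(X_j^{u,p})'$ and $X_j^{u,p}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that \eqref{rep} holds for infinitely many $j$. We begin by fixing some constants, all independent of $j$. Let $\mu=\sum_k\mu_k$ and choose $K\in\N$ with $\sum_{k>K}\mu_k\le\frac1{16}$. Split the polydisc
\[
\{z\in\C^K:\ |z_k|\le2^{k+1},\ k=1,\dots,K\}
\]
into finitely many parts, say $M$, of diameter at most $\frac1{16\mu}$ in the maximum norm. Choose $h\in\N$ with $N=2^{hd}\ge4M$.

\emph{Step 2.} Let $j\ge h$ satisfy \eqref{rep}. Call a cell \emph{good} if $|y_k|\le2^{k+1}$ on it for all $k\in\N$. Since $\|y_k\|_1\le1$, the remaining cells have total measure at most $\sum_k2^{-k-1}=\frac12$. The \emph{colour} of a good cell is the part of the polydisc which contains the value of $(y_1,\dots,y_K)$ on that cell.

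Call the $n/N$ cubes $Q$ of level $j-h$ \emph{blocks}. Within each block, pair off good cells of equal colour until at most one of each colour is left. Altogether at least $\frac n2-M\frac nN\ge\frac n4$ cells are paired. Let $U:X_j\to X_j$ exchange the values on the two cells of each pair, and put $R=\id-U$. Then $\tr R$ is the number of paired cells. Applying $R$ to \eqref{rep} and taking traces, we find
\begin{equation}\label{trace}
\frac14\le\frac{\tr R}{n}=\sum_k\mu_k\,a_k(Ry_k)\le\sum_k\mu_k\|Ry_k\|_{u,p}.
\end{equation}

\emph{Step 3.} For $k\le K$ we have $\|Ry_k\|_{u,p}\le\|Ry_k\|_\infty\le\frac1{16\mu}$, because paired cells have the same colour.

Let $k>K$. If $Q$ is a union of blocks, then $U$ only permutes the values within $Q$, so $|Q|^{1/u}[Ry_k]_{p,Q}\le2$. Otherwise $|Q|\le N/n$. Only good cells are paired, so \eqref{basic} gives $\|Ry_k\|_\infty\le2\min\{n^{1/u},2^{k+1}\}$. Altogether,
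\[
\|Ry_k\|_{u,p}\le2\,c_{k,j},\qquad
c_{k,j}=\max\big\{1,\ N^{1/u}\min\{1,2^{k+1}n^{-1/u}\}\big\}.
\]
Here $c_{k,j}\le N$, and $c_{k,j}\to1$ as $j\to\infty$ for each $k$. (If $u=\infty$, then $c_{k,j}=1$.) By \eqref{trace} and dominated convergence,
\[
\frac14\le\frac1{16}+2\lim_{j\to\infty}\sum_{k>K}\mu_kc_{k,j}\le\frac3{16},
\]
which is absurd.
\end{proof}

\subsection{The criterion for Morrey sequence spaces}

Let $\widetilde n^{\,s}_{u,p,q}$ be the space of all sequences $f=(f_j)_{j\in\No}$, $f_j\in X_j$, with
\[
\|f\,|\,\widetilde n^{\,s}_{u,p,q}\|=\big\|\big(2^{js}\|f_j\|_{u,p}\big)_j\,|\,\ell_q\big\|<\infty .
\]
Identifying each $f_j$ with its values on the cells, one obtains the space of the same name in \cite{HS}. The following is \cite[Theorem~4.9]{HS}.

\begin{theorem}\label{seq}
The identity $\Id$ is a nuclear operator from $\widetilde n^{\,s_1}_{u_1,p_1,q_1}$ to $\widetilde n^{\,s_2}_{u_2,p_2,q_2}$ if, and only if, \eqref{crit} holds.
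\end{theorem}

\begin{proof}
Put $\varepsilon=s_1-s_2-d(1-\beta)$. Let $J_j:X_j^{u,p}\to\widetilde n^{\,s}_{u,p,q}$ be the injection into the $j$-th coordinate, and let $\Pi_jf=f_j$. These operators have norms $2^{js}$ and $2^{-js}$.

\emph{Step 1.} By Proposition~\ref{upper}, $\nu(J_j\id_j\Pi_j)\le2^d\,2^{-j\varepsilon}$. So $\Id=\sum_jJ_j\id_j\Pi_j$ is nuclear if $\varepsilon>0$.

\emph{Step 2.} Let $\varepsilon\le0$, and suppose that $\Id=\sum_k\mu_k\,b_k(\cdot)\,z_k$ is a nuclear representation with $\|b_k\|,\|z_k\|\le1$. For any $j\in\No$ put
\[
a_k=2^{-j(s_2+d)}\,b_k\circ J_j\qquad\text{and}\qquad y_k=2^{js_2}\,\Pi_jz_k .
\]
Then \eqref{rep} holds, since $\Pi_j\Id J_j$ is the identity of $X_j$. Moreover $\|y_k\|_{u_2,p_2}\le1$, and Lemma~\ref{holder} shows that
\[
|a_k(f)|\le2^{j(s_1-s_2-d)}\|f\|_{u_1,p_1}\le2^{j\varepsilon}\|f\|_{u_2,p_2}\le\|f\|_{u_2,p_2}.
\]
This contradicts Proposition~\ref{pairing} with $(u,p)=(u_2,p_2)$.
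\end{proof}

\begin{remark}\label{rem-q}
If $q_1>1$ or $q_2<\infty$, one can even do without Proposition~\ref{pairing}. The trace of \eqref{rep} is $1=\sum_k\mu_ka_k(y_k)$. For fixed $k$ and $j\to\infty$ we have $\|a_k\|\to0$ if $q_1>1$, and $\|y_k\|_{u_2,p_2}\to0$ if $q_2<\infty$. Dominated convergence then gives the contradiction.

The decay of the functionals is also what drives Step~3 in the proof of \cite[Theorem~4.9]{HS} (we refer to the arXiv version). For $q_1=1$, however, the dual space is an $\ell_\infty$-sum, and the tails estimated there need not tend to zero. Proposition~\ref{pairing} requires no decay. This matters for the spaces $\cE^s_{u,p,q}$ too, since \eqref{sandwich} reduces them to the pair $q_1=1$, $q_2=\infty$.
\end{remark}

\section{Nuclear embeddings of smoothness Morrey spaces}\label{s5}

We say that a Banach space $Y$ is \emph{of type $(s,u,p)$} if
\[
\cN^s_{u,p,1}(\Omega)\hookrightarrow Y\hookrightarrow\cN^s_{u,p,\infty}(\Omega).
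\]
By \eqref{sandwich}, every space $\cA^s_{u,p,q}(\Omega)$ is of this type.

\begin{theorem}\label{main}
Let $\Omega\subset\Rd$ be a bounded Lipschitz domain. For $i=1,2$ let $s_i\in\R$, let $1\le p_i\le u_i<\infty$ or $p_i=u_i=\infty$, and let $Y_i$ be of type $(s_i,u_i,p_i)$. Then there is a nuclear embedding $Y_1\hookrightarrow Y_2$ if, and only if, \eqref{crit} holds. In particular, \eqref{crit} characterises the nuclearity of \eqref{emb} for all $1\le q_1,q_2\le\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix wavelets for which Theorem~\ref{wavelets} applies to both sets of parameters. Let $P=Q_{l,r}$ with $l\in\No$, and let $1\le i\le2^d-1$. The map $x\mapsto2^{-l}(x+r)$ takes a cell $Q_{j,m}$ to the cube $Q_{j+l,\,m+2^jr}\subset P$. Accordingly we define
\[
(C^{i,P}g)_j=\sum_m\lambda^i_{j+l,\,m+2^jr}(g)\,\chi_{j,m},\qquad
S^{i,P}f=\sum_{j=0}^\infty\sum_m f_j(2^{-j}m)\,\psi^i_{j+l,\,m+2^jr},
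\]
where $m$ runs over the indices of the cells of level $j$. Transplanting a function from $[0,1)^d$ to $P$ multiplies its Morrey norm by $|P|^{1/u}$. So Theorem~\ref{wavelets} shows that
\[
C^{i,P}:\cN^s_{u,p,q}(\Rd)\to\widetilde n^{\,s}_{u,p,q}\qquad\text{and}\qquad S^{i,P}:\widetilde n^{\,s}_{u,p,q}\to\cN^s_{u,p,q}(\Rd)
\]
are bounded, and that $C^{i,P}S^{i,P}f=f$.

\emph{Step 2.} Assume \eqref{crit}. As $\Omega$ is bounded, there is a finite family $\mathcal P$ of cubes of level $0$ which covers every $Q_{j,m}$ for which the support of some $\psi^i_{j,m}$ meets $\Omega$. Let $f\in\cN^{s_1}_{u_1,p_1,\infty}(\Omega)$. We expand $\ext f$, given by Theorem~\ref{extension}, into wavelets and restrict to $\Omega$. This gives
\[
f=Ff+\sum_{P\in\mathcal P}\sum_{i}\re\,S^{i,P}\,\Id\,C^{i,P}\ext f ,
\]
where the bounded finite-rank operator $F$ collects the terms with scaling functions. By Theorem~\ref{seq}, $\Id:\widetilde n^{\,s_1}_{u_1,p_1,\infty}\to\widetilde n^{\,s_2}_{u_2,p_2,1}$ is nuclear. Hence $\cN^{s_1}_{u_1,p_1,\infty}(\Omega)\hookrightarrow\cN^{s_2}_{u_2,p_2,1}(\Omega)$ is nuclear, and so is $Y_1\hookrightarrow Y_2$.

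\emph{Step 3.} Conversely, let $Y_1\hookrightarrow Y_2$ be nuclear. Then so is
\[
\id_\Omega:\cN^{s_1}_{u_1,p_1,1}(\Omega)\hookrightarrow\cN^{s_2}_{u_2,p_2,\infty}(\Omega).
\]
Let $P$ be a dyadic cube containing a fixed point of $\Omega$, so small that all $\psi^1_{j,m}$ with $Q_{j,m}\subset P$ are supported in $\Omega$. Then $C^{1,P}g$ depends only on $g|_\Omega$. It therefore induces a bounded operator $\widetilde C:\cN^{s_2}_{u_2,p_2,\infty}(\Omega)\to\widetilde n^{\,s_2}_{u_2,p_2,\infty}$. It follows that
\[
\Id=\widetilde C\circ\id_\Omega\circ\re\circ S^{1,P}:\ \widetilde n^{\,s_1}_{u_1,p_1,1}\to\widetilde n^{\,s_2}_{u_2,p_2,\infty}
\]
is nuclear, and Theorem~\ref{seq} gives \eqref{crit}.
\end{proof}

We turn to the spaces $A^{s,\tau}_{p,q}$, $A\in\{B,F\}$, $\tau\ge0$, of \cite{YSY}. Their norms on $\Rd$ are the suprema, over all dyadic cubes $P$, of
\[
|P|^{-\tau}\big\|(2^{js}\varphi_j*f)_{j\ge (j_P)_+}\,|\,\ell_q(L_p(P))\big\|
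\quad\text{and}\quad
|P|^{-\tau}\big\|(2^{js}\varphi_j*f)_{j\ge (j_P)_+}\,|\,L_p(P;\ell_q)\big\|,
\]
respectively, where $j_P$ is the level of $P$. The criterion \cite[Theorem~5.3]{HS} for these spaces is now a special case of Theorem~\ref{main}.

\begin{corollary}
Let $s_i\in\R$, $\tau_i\ge0$ and $1\le p_i,q_i\le\infty$, with $p_i<\infty$ if $A=F$, $i=1,2$. The embedding $A^{s_1,\tau_1}_{p_1,q_1}(\Omega)\hookrightarrow A^{s_2,\tau_2}_{p_2,q_2}(\Omega)$ is nuclear if, and only if,
\[
\frac{s_1-s_2}d>
\begin{cases}
1+\frac1{p_1}-\tau_1-\frac1{p_2}+\tau_2, & \tau_1\ge\frac1{p_1},\\[1ex]
1-\frac1{p_2}+\tau_2, & \tau_1<\frac1{p_1},\ \tau_2\ge\frac1{p_2},\\[1ex]
1-\big(\frac1{p_2}-\tau_2-\frac1{p_1}+\max\{\tau_1,\frac{p_2}{p_1}\tau_2\}\big)_+, & \tau_1<\frac1{p_1},\ \tau_2<\frac1{p_2}.
\end{cases}
\]
\end{corollary}

\begin{proof}
Put $\frac1u=(\frac1p-\tau)_+$. The definitions show that $A^{s,\tau}_{p,q}\hookrightarrow B^{s,\tau}_{p,\infty}$. By the triangle inequality, $\cN^s_{u,p,1}\hookrightarrow A^{s,\tau}_{p,q}$ if $\tau<\frac1p$, and $\cN^s_{\infty,\infty,1}\hookrightarrow A^{s,\tau}_{p,q}$ if $\tau=\frac1p$. We also use two known identities. If $\tau<\frac1p$, then $B^{s,\tau}_{p,\infty}=\cN^s_{u,p,\infty}$ \cite[Corollary~3.3]{YSY}. If $\tau>\frac1p$, or if $\tau=\frac1p$ and $q=\infty$, then $A^{s,\tau}_{p,q}=\cN^{s+d(\tau-1/p)}_{\infty,\infty,\infty}$ \cite{YY}.

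Thus $A^{s,\tau}_{p,q}(\Omega)$ is of type $(s,u,p)$ for $\tau<\frac1p$, and of type $(s+d(\tau-\frac1p),\infty,\infty)$ for $\tau\ge\frac1p$. In the three cases of the assertion, $\beta$ equals $\frac1{u_2}$, $0$ and $\max\{0,\frac1{u_2}-\frac1{u_1},\frac1{u_2}(1-\frac{p_2}{p_1})\}$, respectively. It remains to insert this in \eqref{crit}.
\end{proof}

\begin{example}
The space $L_r(\Omega)$, $1\le r\le\infty$, is of type $(0,r,r)$. Hence $\cA^s_{u,p,q}(\Omega)\hookrightarrow L_r(\Omega)$ is nuclear if, and only if, $s>d-d(\frac1r-\frac1u)_+$, as found in \cite{HS}. For $u_i=p_i$ we have $\beta=(\frac1{p_2}-\frac1{p_1})_+$, so Theorem~\ref{main} also reproves the classical criterion recalled in the introduction.
\end{example}

\end{document}
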